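\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\emph{Proof}. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\LARGE\bf Finite genus solutions to the lattice Krichever-Novikov equation and its degenerations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
The lattice Schwarzian Korteweg-de Vries equation is the most degenerate member of the Q family in the Adler-Bobenko-Suris list, and the lattice Krichever-Novikov equation Q4 is the most general one. An addition formula is proved on the Prym variety of a double cover of an elliptic curve. It solves Q4 in theta functions of any number of variables. These solutions include bounded real ones, and they solve the periodic staircase problem for generic initial data. Formulas of arbitrary genus are also given for Q3, Q2 and Q1.
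\end{quote}

\section{Introduction}

The Adler-Bobenko-Suris (ABS) list \cite{ABS} collects the basic scalar quadrilateral equations that are consistent around a cube. Their finite genus theory has advanced from the degenerate end of the list. Cao and Xu treated H1 \cite{CX}. Xu, Cao and Zhang \cite{XCZ} used integrable symplectic maps to solve the lattice Schwarzian Korteweg-de Vries (lSKdV) equation Q1(0) in hyperelliptic theta functions; for its periodic problem see also \cite{HMNP}. Xu, Cao and Nijhoff extended the method to Q1($\delta$) \cite{XCN}. For Q2 and Q3, solitons on elliptic backgrounds are available \cite{NA,LSZZ}.

Our subject is the equation Q4, found by Adler \cite{Adler}, of which Q3, Q2 and Q1 are limits \cite{AS}. In Hietarinta's form \cite{Hietarinta} it reads
\begin{equation}\label{Q4}
\begin{split}
&s(\alpha)(u\tilde u+\hat u\hat{\tilde u})-s(\beta)(u\hat u+\tilde u\hat{\tilde u})
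-s(\alpha-\beta)(u\hat{\tilde u}+\tilde u\hat u)\\
&\qquad+s(\alpha)s(\beta)s(\alpha-\beta)(1+u\tilde u\hat u\hat{\tilde u})=0,
\end{split}
\end{equation}
with $u=u_{mn}$, $\tilde u=u_{m+1,n}$, $\hat u=u_{m,n+1}$ and
$$
s(v)=\vartheta_1(v)/\vartheta_4(v)=\sqrt k\,\mathrm{sn}(2Kv;k).
$$
The Jacobi theta functions have modular parameter $2\tau$, where $\mathrm{Im}\,\tau>0$. Thus $\vartheta_3(v)$ and $\vartheta_2(v)$ are the sums of $\exp 2\pi\ii(\tau j^2+jv)$ over $j\in\mathbb Z$ and $j\in\mathbb Z+\frac12$ respectively, while $\vartheta_4(v)=\vartheta_3(v+\frac12)$ and $\vartheta_1(v)=-\vartheta_2(v+\frac12)$. The zeros and poles of $s$ together form the lattice $\Lambda=\mathbb Z+\tau\mathbb Z$. We assume only that $\alpha,\beta,\alpha-\beta\notin\Lambda$, so that the coefficients of Eq. (\ref{Q4}) are finite and non-zero.

The closest earlier solutions of Eq. (\ref{Q4}) are the elliptic seed of Atkinson, Hietarinta and Nijhoff \cite{AHN}, the solutions attached to 2-cycles of the B\"acklund transformation \cite{AN1}, and the $N$-solitons built on the seed \cite{AN2}. The scarcity of explicit solutions was noted again recently \cite[Sec. 7]{ellKdV}. Integrals of periodic reductions can be produced by the staircase method \cite{KQ}. To our knowledge, neither solutions of arbitrary genus nor an integration of the reductions of arbitrary period has been given. We obtain both:
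\begin{itemize}
\item For each $g\geq1$, every double cover of $\mathbb C/\Lambda$ with $2g$ branch points gives solutions of Eq. (\ref{Q4}) that are quotients of two theta functions of $g$ variables (Proposition \ref{main}). For real parameters, bounded real solutions occur for every $g$ (Proposition \ref{real}).
\item The generic solution with period $(M,N)$, where $M,N\geq1$ and $M+N\geq4$, has this form with $g=\lceil(M+N)/2\rceil$ (Proposition \ref{complete}).
\end{itemize}
We also give formulas for Q3, Q2 and Q1 that contain the lSKdV solution of \cite{XCZ} (Proposition \ref{degenerate}).

Double covers of an elliptic curve, and the reduction to Prym theta functions, come from the continuous theory. They were used for the Landau-Lifshitz equation in \cite{DJKM,Bobenko} and for the Krichever-Novikov equation by D. P. Novikov \cite{Novikov}. The new step is to identify the three-leg form \cite{ABS,AS} of Eq. (\ref{Q4}) with an identity on the theta divisor of the cover.

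We shall need the known Lax matrix \cite{Nijhoff}. Call an edge with parameter $a$ and end values $u=s(v)$, $u'$ \emph{regular} if $u'\neq s(v\pm a)$. This does not depend on the choice of $v$.

\begin{lemma}\label{lax}
Put $p=s(a)$, $\ell=s(\lambda)$, $r=s(a-\lambda)$. Eq. (\ref{Q4}) for the values $(u,u',\psi,\psi')$ and parameters $(a,\lambda)$ states that $\psi'$ is the image of $\psi$ under the M\"obius map with matrix
\begin{equation}\label{L}
L_a(u,u';\lambda)=\begin{pmatrix}\ell u+ru'&-p(uu'+\ell r)\\ p(1+\ell ruu')&-(\ell u'+ru)\end{pmatrix}.
\end{equation}
If $u,u'$ are finite, the edge is regular and $\lambda,a-\lambda\notin\Lambda$, this matrix is invertible.
\end{lemma}

The first assertion is a rearrangement. For the second, $\det L_a=-\ell r\,h_a(u,u')$, where the biquadratic $h_a(s(v),u')$ vanishes exactly when $u'=s(v\pm a)$ \cite[Eqs. (2.6), (2.11)]{AHN}.

Sec. 2 introduces the spectral curve and a function $F$ on its Prym variety. Sec. 3 proves the addition formula for $F$, and Sec. 4 derives the solutions of Eq. (\ref{Q4}). The periodic problem is solved in Sec. 5, and the degenerate equations are treated in Sec. 6.

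\section{The spectral curve $\mathcal R$ and the function $F$}

Let $E=\mathbb C/\Lambda$, and let $\varpi:\mathcal R\to E$ be a double cover with $2g\geq2$ branch points and sheet involution $\sigma$. The genus of $\mathcal R$ is $g+1$. Represent the cycles of $E$ with periods $1,\tau$ by simple loops whose lifts are closed. This can be arranged by sliding a loop across a branch point. The lifts $\mathfrak a_\pm,\mathfrak b_\pm$ extend to a canonical homology basis \cite[Ch. V]{Fay} with
\begin{equation}\label{basis}
\sigma\mathfrak a_+=\mathfrak a_-,\quad\sigma\mathfrak b_+=\mathfrak b_-,\quad
\sigma\mathfrak a_j=-\mathfrak a_j,\quad\sigma\mathfrak b_j=-\mathfrak b_j,\quad2\leq j\leq g.
\end{equation}
The normalized holomorphic differentials then satisfy $\sigma^*\omega_+=\omega_-$, $\sigma^*\omega_j=-\omega_j$ and $\omega_++\omega_-=\varpi^*\mathrm d\lambda$. Let $B$ be their period matrix, $\theta$ its Riemann theta function and $J$ the Jacobian. With $\mathfrak b_1=\mathfrak b_+$, put
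$$
\eta=\big(\tfrac12(\omega_+-\omega_-),\omega_2,\ldots,\omega_g\big),\qquad
\Pi_{jk}=\oint_{\mathfrak b_j}\eta_k,\quad1\leq j,k\leq g.
$$
For $w\in\mathbb C$ and $z\in\mathbb C^g$ write $[w,z]=(w+z_1,w-z_1,z_2,\ldots,z_g)$.

Fix a ramification point $P_*$ and a number $\lambda_*$ representing $\varpi(P_*)$. A point $P$ is always taken with a path from $P_*$, and $\sigma P$ with the reflected path. Define
$$
\lambda(P)=\lambda_*+\int_{P_*}^P\varpi^*\mathrm d\lambda,\qquad U(P)=\int_{P_*}^P\eta.
$$
Every complex number is a value of $\lambda(P)$. We have $\lambda(\sigma P)=\lambda(P)$ and $U(\sigma P)=-U(P)$, and the Abel map satisfies
\begin{equation}\label{abel}
\begin{split}
&\mathcal A(P)=\big[\tfrac12(\lambda(P)-\lambda_*),\,U(P)\big],\\
&\mathcal A(P)-\mathcal A(\sigma Q)=\big[\tfrac12(\lambda(P)-\lambda(Q)),\,U(P)+U(Q)\big].
\end{split}
\end{equation}

\begin{lemma}\label{split}
The matrix $\Pi$ is symmetric and $\mathrm{Im}\,\Pi>0$. The entire functions
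\begin{equation}\label{Theta}
\Theta_j(z)=\sum_{l\in\mathbb Z^g,\ l_1\equiv j\ (\mathrm{mod}\,2)}\exp(\pi\ii\,l\cdot\Pi l+2\pi\ii\,l\cdot z),\qquad j=0,1,
\end{equation}
satisfy
\begin{equation}\label{splitting}
\theta([w,z])=\vartheta_4(v)\Theta_0(z)-\vartheta_1(v)\Theta_1(z),\qquad v=2w-\tfrac12.
\end{equation}
\end{lemma}

\pf By Eq. (\ref{basis}), $B_{++}=B_{--}=\tau/2+\Pi_{11}$ and $B_{+-}=\tau/2-\Pi_{11}$. For $j,k\geq2$ we have $B_{\pm j}=\pm\Pi_{1j}=\pm\Pi_{j1}$ and $B_{jk}=\Pi_{jk}$. Given $n=(n_+,n_-,n_2,\ldots,n_g)$, put $d=n_++n_-$ and $l=(n_+-n_-,n_2,\ldots,n_g)$. Then
$$
n\cdot Bn=\tfrac12\tau d^2+l\cdot\Pi l,\qquad n\cdot[w,z]=dw+l\cdot z.
$$
Taking $d=0$ shows that $\mathrm{Im}\,\Pi>0$. Integer vectors $n$ correspond to integer pairs $(d,l)$ with $d\equiv l_1$ modulo 2. Summing over each parity gives $\theta([w,z])=\vartheta_3(2w)\Theta_0(z)+\vartheta_2(2w)\Theta_1(z)$, which is Eq. (\ref{splitting}). \epf

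Let $\mathcal T$ be the lattice of those $z$ for which $[0,z]$ is a period of $J$. The Prym variety is $\mathcal P=\mathbb C^g/\mathcal T$, and $(w,z)\mapsto[w,z]$ is an isogeny $E\times\mathcal P\to J$. Define
\begin{equation}\label{F}
F(z)=\Theta_0(z)/\Theta_1(z),\qquad\mathcal B=\{z:\Theta_0(z)=\Theta_1(z)=0\}.
\end{equation}
By Eq. (\ref{splitting}), $z\in\mathcal B$ exactly when $\theta([w,z])=0$ for all $w$. For $z\notin\mathcal B$,
\begin{equation}\label{zero}
\theta([w,z])=0\iff F(z)=s(2w-\tfrac12).
\end{equation}
Hence $\mathcal B$ and $F$ descend to $\mathcal P$. Note that $s(2w-\frac12)$ is an even function of degree two on $E$.

By Eq. (\ref{abel}), two paths to one point with the same value of $\lambda$ give the same $U$ modulo $\mathcal T$. Thus $U$ is a single-valued map to $\mathcal P$ from the connected double cover $\widehat{\mathcal R}=\mathcal R\times_E\mathbb C$ of the $\lambda$-plane.

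Riemann's theorem attaches to each $e\in J$ a line bundle $\mathcal L_e$ of degree $g$, which has a non-zero section exactly when $\theta(e)=0$. Moreover $\mathcal L_{e+\mathcal A(D)}=\mathcal L_e(D)$ for divisors $D$ of degree zero. Adding $[w,0]$ to $e$ therefore multiplies $\mathcal L_e$ by $\varpi^*\xi_w$, where $\xi_w=\mathcal O_E([w]-[0])$. The bundle $\mathcal W_z=\varpi_*\mathcal L_{[0,z]}$ on $E$ has rank two and, by Riemann-Roch, degree zero. It satisfies
\begin{equation}\label{sections}
h^0(\mathcal W_z\otimes\xi_w)>0\iff\theta([w,z])=0.
\end{equation}

\begin{lemma}\label{base}
The set $\mathcal B$ has dimension at most $g-2$, and is empty if $g=1$. The function $F$ is not invariant along any non-zero direction of $\mathbb C^g$.
\end{lemma}

\pf Let $z\in\mathcal B$ and take a non-zero section of $\mathcal W_z$. If it had no zero, $\mathcal W_z$ would be an extension of two line bundles of degree zero. Then $h^0(\mathcal W_z\otimes\xi_w)>0$ for at most two $w\in E$, contrary to Eq. (\ref{sections}). So it vanishes at some $x\in E$, and $\mathcal L_{[0,z]}=\mathcal O(\varpi^*[x]+D)$ with $D$ effective of degree $g-2$. Such bundles form a variety of dimension at most $g-1$, which is invariant under multiplication by $\varpi^*\xi_w$. This variety contains the image of $E\times\mathcal B$, and the first assertion follows.

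Consequently the zero divisor of $F$ is that of $\Theta_0$. It is ample because $\mathrm{Im}\,\Pi>0$, so no one-parameter group of translations preserves it. \epf

\begin{lemma}\label{generic}
Suppose $P\neq\sigma Q$ as points of $\mathcal R$. For $z$ outside a proper subvariety of $\mathcal P$, and every $v$ with $s(v)=F(z)$,
$$
F\big(z+U(P)+U(Q)\big)\neq s\big(v+\lambda(P)-\lambda(Q)\big).
$$
\end{lemma}

\pf By Eqs. (\ref{abel}) and (\ref{zero}), equality means that $\theta$ vanishes at both $[w,z]$ and $[w,z]+\mathcal A(P)-\mathcal A(\sigma Q)$. The theta divisor of $J$ is irreducible and no non-zero translation preserves it. So these pairs $(w,z)$ form a variety of dimension at most $g-1$, whose projection cannot cover $\mathcal P$. \epf

The next lemma describes our objects without a homology basis.

\begin{lemma}\label{intrinsic}
The map $z\mapsto\mathcal L=\mathcal L_{[0,z]}$ identifies $\mathcal P$ with the set of line bundles of degree $g$ for which $\det\varpi_*\mathcal L$ is trivial. Off $\mathcal B$ we have $F=s(2w-\frac12)$, where $h^0(\mathcal L\otimes\varpi^*\xi_w)>0$. Translation by $U(P)+U(Q)$ becomes
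$$
\mathcal L\mapsto\mathcal L(P-\sigma Q)\otimes\varpi^*\xi_{(\lambda(Q)-\lambda(P))/2}.
$$
\end{lemma}

\pf The last two assertions restate Eqs. (\ref{zero}) and (\ref{abel}). For generic $z$, Eq. (\ref{zero}) has two distinct solutions $\pm w\in E$. A non-zero section of $\mathcal W_z\otimes\xi_w$ has no zero, since otherwise every twist of degree zero would have a section. Hence $\xi_{-w}$ is a subbundle of $\mathcal W_z$. Since $\mathcal W_z\otimes\xi_{-w}$ has a section and $\xi_{-2w}$ has none, the quotient is $\xi_w$. So $\det\mathcal W_z$ is trivial, for all $z$ by continuity.

Finally, $\det\varpi_*\mathcal L=\mathrm{Nm}\,\mathcal L\otimes\det\varpi_*\mathcal O$. For a ramified double cover the kernel of the norm map is connected \cite{Prym}. Each fibre of the norm is therefore a single translate of $\mathcal P$. \epf

\section{The addition formula for $F$}

Let $a_1+a_2+a_3=0$ with $a_j\notin\Lambda$, and write $s_j=s(a_j)$. Put
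\begin{equation}\label{sym}
\begin{split}
&\Sigma(c_1,c_2,c_3)=c_1(u_0u_1+u_2u_3)+c_2(u_0u_2+u_3u_1)+c_3(u_0u_3+u_1u_2),\\
&\Xi(u_0,u_1,u_2,u_3)=\Sigma(s_1,s_2,s_3)+s_1s_2s_3(1+u_0u_1u_2u_3).
\end{split}
\end{equation}
Then Eq. (\ref{Q4}) is $\Xi=0$ under the substitution
\begin{equation}\label{subst}
(u_0,u_1,u_2,u_3)=(u,\tilde u,\hat u,\hat{\tilde u}),\qquad(a_1,a_2,a_3)=(\alpha,-\beta,\beta-\alpha).
\end{equation}
The following is the three-leg form of \cite{ABS,AS}. We prove it in our normalization.

\begin{lemma}\label{legs}
Let $\kappa=-2\vartheta_2(v)\vartheta_3(v)\prod_j\vartheta_4(a_j)\big/(\vartheta_2\vartheta_3\vartheta_4)(0)$. Then
\begin{equation}\label{threeleg}
\begin{split}
&\prod_{j=1}^3\big(\vartheta_4(v+a_j)u_j-\vartheta_1(v+a_j)\big)
-\prod_{j=1}^3\big(\vartheta_4(v-a_j)u_j-\vartheta_1(v-a_j)\big)\\
&\qquad=\kappa\,\vartheta_4(v)\,\Xi\big(s(v),u_1,u_2,u_3\big).
\end{split}
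\end{equation}
\end{lemma}

\pf Let $W_{ijk}(v)$ be $\vartheta_i(v+a_1)\vartheta_j(v+a_2)\vartheta_k(v+a_3)$ minus the same product with $a_1,a_2,a_3$ negated. Comparing coefficients, and using the symmetry in the three indices, we must show
\begin{align*}
W_{144}&=-\kappa s_1\vartheta_4(v),&W_{111}&=-\kappa s_1s_2s_3\vartheta_4(v),\\
W_{411}&=\kappa s_1\vartheta_1(v),&W_{444}&=\kappa s_1s_2s_3\vartheta_1(v).
\end{align*}
The shift $v\mapsto v+\frac12$ takes $(\vartheta_1,\vartheta_4)$ to $(\vartheta_2,\vartheta_3)$. The shift $v\mapsto v+\tau$ takes $(\vartheta_1,\vartheta_2,\vartheta_3,\vartheta_4)$ to $e^{-\pi\ii(v+\tau/2)}(\ii\vartheta_4,\vartheta_3,\vartheta_2,\ii\vartheta_1)$. Only $\vartheta_1$ is odd, and $\sum a_j=0$. Hence $W_{144}$ and $W_{111}$ vanish at $v=\frac12$ and $v=\tau$, and they have the multipliers of $\vartheta_2\vartheta_3\vartheta_4$ under the shifts by $1$ and $2\tau$. Their quotients by $\vartheta_2\vartheta_3\vartheta_4$ are elliptic with at most one simple pole, hence constant. Setting $v=0$ gives the first row, and shifting it by $\tau$ gives the second. \epf

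\begin{lemma}\label{cyclic}
Let $\theta(e)=0$ and $G(P,Q)=\theta\big(e+\mathcal A(P)-\mathcal A(\sigma Q)\big)$. For any three points,
\begin{equation}\label{cyc}
G(X_2,X_3)\,G(X_3,X_1)\,G(X_1,X_2)=G(X_3,X_2)\,G(X_1,X_3)\,G(X_2,X_1).
\end{equation}
\end{lemma}

\pf By continuity we may take $X_2,X_3$ generic and $e$ a smooth point of the theta divisor. Then $\theta(e+\mathcal A(P)-\mathcal A(Q))$ is not identically zero. By \cite[Ch. II, Lemma 3.4]{Mumford}, its divisor on $\mathcal R\times\mathcal R$ is the diagonal plus $D_1\times\mathcal R+\mathcal R\times D_2$, for fixed divisors $D_1,D_2$. As functions of $X_1$, both sides of Eq. (\ref{cyc}) therefore have the divisor $\sigma X_2+\sigma X_3+D_1+\sigma D_2$.

Their quotient is single-valued in $X_1$. To see this, let $S$ be the matrix of $[w,z]\mapsto[w,-z]$. It is a symmetric integer matrix commuting with $B$, and $\mathcal A(\sigma P)=S\mathcal A(P)$. Put $c=\mathcal A(X_3)-\mathcal A(X_2)$, and let $\mathcal A(X_1)$ change by a period $n'+Bn$. Then $G(X_1,X_2)/G(X_1,X_3)$ is multiplied by $\exp(-2\pi\ii\,n\cdot Sc)$, and $G(X_3,X_1)/G(X_2,X_1)$ by $\exp(2\pi\ii\,Sn\cdot c)$. These factors cancel.

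The quotient is thus holomorphic on $\mathcal R$, hence constant. It equals 1 at $X_1=X_2$. \epf

\begin{proposition}\label{addition}
Take points $X_1,X_2,X_3$ with distinct images in $E$. Put $V_j=U(X_j)$ and
$$
a_1=\lambda(X_2)-\lambda(X_3),\quad a_2=\lambda(X_3)-\lambda(X_1),\quad a_3=\lambda(X_1)-\lambda(X_2).
$$
Then, identically in $z$,
\begin{equation}\label{add}
\Xi\big(F(z),\,F(z+V_2+V_3),\,F(z+V_3+V_1),\,F(z+V_1+V_2)\big)=0.
\end{equation}
\end{proposition}

\pf After clearing denominators the left-hand side is entire, so it suffices to treat generic $z$. We may assume that the four values of $\Theta_1$ are non-zero. Since $F$ is not constant, we may also assume $F(z)=s(v)$ with $(\vartheta_2\vartheta_3\vartheta_4)(v)\neq0$. Put $e=[w,z]$ with $2w=v+\frac12$, so that $\theta(e)=0$. Denote the arguments of $\Xi$ in Eq. (\ref{add}) by $u_0,\ldots,u_3$. Eqs. (\ref{abel}) and (\ref{splitting}) give
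\begin{align*}
G(X_2,X_3)&=\Theta_1(z+V_2+V_3)\big(\vartheta_4(v+a_1)u_1-\vartheta_1(v+a_1)\big),\\
G(X_3,X_2)&=\Theta_1(z+V_2+V_3)\big(\vartheta_4(v-a_1)u_1-\vartheta_1(v-a_1)\big),
\end{align*}
and their cyclic permutations. By Eq. (\ref{cyc}), the left-hand side of Eq. (\ref{threeleg}) vanishes. Since $\kappa\vartheta_4(v)\neq0$, we obtain $\Xi=0$. \epf

\section{Solutions of the Q4 equation (\ref{Q4})}

Choose points $P_0,P_1,P_2$ with $\lambda(P_0)=0$, $\lambda(P_1)=\alpha$, $\lambda(P_2)=\beta$, and write $U_j=U(P_j)$. Let $\epsilon_j$ be 0 for even $j$ and 1 for odd $j$.

\begin{proposition}\label{main}
For every $g\geq1$ and every double cover $\mathcal R\to E$ with $2g$ branch points, Eq. (\ref{Q4}) has the finite genus solutions
\begin{equation}\label{solution}
u_{mn}=\frac{\Theta_0(z+mU_1+nU_2+\epsilon_{m+n}U_0)}{\Theta_1(z+mU_1+nU_2+\epsilon_{m+n}U_0)},\qquad z\in\mathbb C^g.
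\end{equation}
For $z$ outside a countable union of proper subvarieties of $\mathcal P$, all values are finite and all edges are regular. The function
\begin{equation}\label{psi}
\psi_{mn}(P)=F\big(z+mU_1+nU_2+\epsilon_{m+n+1}U_0+U(P)\big),\qquad P\in\widehat{\mathcal R},
\end{equation}
is carried to $\tilde\psi$ by $L_\alpha(u,\tilde u;\lambda(P))$ and to $\hat\psi$ by $L_\beta(u,\hat u;\lambda(P))$.
\end{proposition}

\pf Let $z'$ be the argument in Eq. (\ref{solution}). Put $X_3=P_0$ if $m+n$ is even, and $X_3=\sigma P_0$ if it is odd. The arguments of $\tilde u,\hat u,\hat{\tilde u}$ are then
$$
z'+U_1+U(X_3),\qquad z'+U_2+U(X_3),\qquad z'+U_1+U_2.
$$
Apply Proposition \ref{addition} with $X_1=P_2$ and $X_2=P_1$. Its parameters are those of Eq. (\ref{subst}), so Eq. (\ref{Q4}) holds. The choices $X_1=P$ and $X_2=P_1$ or $P_2$ give the assertion on $\psi$, by Lemma \ref{lax}. Regularity follows from Lemma \ref{generic}, applied to the pairs $(P_j,X_3)$ and $(X_3,P_j)$, $j=1,2$. \epf

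By Lemma \ref{base}, all $g$ phases are essential. If $P_0=P_*$, then $U_0=0$ and the argument is linear in $m,n$. If moreover $g=1$, then $F$ is a Jacobi function of a different modulus, and Eq. (\ref{solution}) takes the form of the seed in \cite{AHN}. Regularity distinguishes our solutions from the singular solution $s(v+m\alpha+n\beta)$, which has no regular edge.

\begin{proposition}\label{real}
Let $\tau$ be purely imaginary and $\alpha,\beta$ real. For every $g\geq1$ the curve and the points $P_j$ can be chosen so that, for all $z\in\mathbb R^g$, the reciprocal of (\ref{solution}) is a real quasi-periodic solution of Eq. (\ref{Q4}) with values in $(-1,1)$.
\end{proposition}

\pf Eq. (\ref{Q4}) is invariant under $u\mapsto1/u$. Take $e_1<\cdots<e_{2g}$ in a real interval disjoint from $\{0,\alpha,\beta\}+\mathbb Z$. Glue two copies of $E$ crosswise along the cuts $[e_{2j-1},e_{2j}]$. Let $\mathfrak a_\pm$ lie over $\mathbb R+\tau/2$ and $\mathfrak b_\pm$ over $\ii\mathbb R$. For $j\geq2$, let $\mathfrak a_j$ lie over $[e_{2j-2},e_{2j-1}]$, and let $\mathfrak b_j$ encircle the first $j-1$ cuts on one sheet. With suitable orientations this is a basis of type (\ref{basis}).

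Complex conjugation on each sheet fixes the $\mathfrak a$-cycles and reverses the $\mathfrak b$-cycles. Hence $\Pi$ is purely imaginary, and $\eta$ is real along the fixed ovals. Take $P_*$ over $e_{2g}$. Reach each $P_j$ along the oval over $[e_{2g},e_1+1]$, adding a multiple of $\mathfrak a_+$ to obtain the required value of $\lambda$. All $U_j$ are then real.

For real $z$, the sums $\Theta_0(z)\pm\Theta_1(z)$ are values of the Riemann theta function of $\Pi$ at the real points $z$ and $z+(\frac12,0,\ldots,0)$. Poisson summation writes each as a sum of positive Gaussians. Thus $|\Theta_1|<\Theta_0$ on the torus $\mathbb R^g/\mathbb Z^g$. \epf

\section{The periodic problem}

Fix $M,N\geq1$ with $M+N\geq4$, and impose
\begin{equation}\label{periodic}
u_{m+M,n+N}=u_{mn}.
\end{equation}
The period $(M,-N)$ reduces to this case by the symmetry $n\mapsto-n$ of Eq. (\ref{Q4}). Let $\mathcal S$ be the lattice path from $(0,0)$ through $(M,0)$ to $(M,N)$. The initial data $\mathbf u\in\mathbb C^{M+N}$ are the values at its vertices, the last one omitted. We shall construct a family of periodic finite genus solutions of dimension $M+N$, and show that only finitely many of its generic members share the same data.

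Put $\epsilon=\epsilon_{M+N}$, $g=(M+N+\epsilon)/2$ and
$$
\mathcal N=\mathcal O_E\big((g-1)[0]+[c]\big),\qquad c=\tfrac12(M\alpha+N\beta).
$$
By Abel's theorem, $\mathcal N^2$ has a section $\Delta$ with divisor $M[\alpha]+N[\beta]+\epsilon[0]$. Let $\mathcal V$ be the space of sections of $\mathcal N$ that vanish on $\epsilon[0]$. Its dimension is $g-\epsilon\geq2$.

\begin{lemma}\label{curves}
All $t$ in a non-empty Zariski open set $\mathcal V^\circ\subset\mathcal V$ have the following properties:

\noindent(a) $t(\alpha)\neq0$ and $t(\beta)\neq0$;

\noindent(b) $t^2-4\Delta$ has $2g$ simple zeros;

\noindent(c) if $t'\in\mathcal V$ and $t'^2-4\Delta$ has the same divisor, then $t'=\pm t$.
\end{lemma}

\pf A line bundle of degree at least two on $E$ has no base points, so (a) is generic. Condition (b) is open. If $t$ satisfies (a), the zeros of $\gamma^2t^2-4\Delta$ are the solutions of $\Delta/t^2=\gamma^2/4$, together with a simple zero at $0$ if $\epsilon=1$. The function $\Delta/t^2$ is not constant, so (b) holds for $\gamma t$ with generic $\gamma$.

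Suppose $t$ satisfies (a) and (b), but not (c). Then for some $\gamma$ with $\gamma^2\neq0,1$,
$$
(t'-\gamma t)(t'+\gamma t)=4(1-\gamma^2)\Delta.
$$
If $\epsilon=1$, the orders of the two sides at $0$ disagree. If $\epsilon=0$, the two factors have no common zero by (a), so their divisors are $M[\alpha]$ and $N[\beta]$. This forces $M=N=g$ and $g\alpha-c=g(\alpha-\beta)/2\in\Lambda$, hence $g\geq3$. It also places $t$ in the fixed plane spanned by the sections with divisors $g[\alpha]$ and $g[\beta]$. This plane is a proper subspace of $\mathcal V$, and we remove it. \epf

For $t\in\mathcal V^\circ$ define the spectral curve, in the total space of $\mathcal N$, by
\begin{equation}\label{spectral}
\mathcal R_t:\quad\mu^2-t\mu+\Delta=0.
\end{equation}
It is a smooth double cover of $E$ with $2g$ branch points. Let $P_1,P_2$ be the points over $\alpha,\beta$ where $\mu=0$. They are unramified by (a). Let $P_0$ be a point over $0$; it is ramified if $\epsilon=1$. The section $\mu$ of $\varpi^*\mathcal N$ has divisor $MP_1+NP_2+\epsilon P_0$. By Eq. (\ref{abel}), the Abel images of this divisor and of $\varpi^*((g-1)[0]+[c])$ are
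$$
[c-g\lambda_*,\,MU_1+NU_2+\epsilon U_0]\quad\text{and}\quad[c-g\lambda_*,\,0].
$$
They agree in $J$. Also $\mathcal A(P_0)-\mathcal A(\sigma P_0)=[0,2U_0]$. Therefore
\begin{equation}\label{closing}
MU_1+NU_2+\epsilon U_0\in\mathcal T,\qquad2\epsilon U_0\in\mathcal T,
\end{equation}
and both (\ref{solution}) and (\ref{psi}) have period $(M,N)$ for every $z$.

Let $\mathcal X$ be the set of triples $(t,P_0,z)$ with $t\in\mathcal V^\circ$ and $z$ in the Prym variety of $\mathcal R_t$. By Lemma \ref{intrinsic}, it is the closed subvariety of the relative Picard variety of the curves $(\mathcal R_t,P_0)$ on which $\det\varpi_*\mathcal L$ is trivial. It has pure dimension
$$
(g-\epsilon)+g=M+N.
$$
The same lemma describes the graph of each $u_{mn}$ by the algebraic condition $h^0>0$. So the $u_{mn}$ are rational functions on $\mathcal X$.

Let $\mathcal X^\circ\subset\mathcal X$ be defined by three conditions:

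\smallskip
\noindent(i) the values on $\mathcal S$ are finite and the edges of $\mathcal S$ are regular;

\noindent(ii) $u_{m-1,0}$ and $u_{m+1,0}$ are defined and distinct for $0\leq m<M$;

\noindent(iii) $z+U_0+U(P)\notin\mathcal B$ for all $P$.
\smallskip

\noindent By Lemma \ref{intrinsic}, the failure of each is a closed algebraic condition. For fixed $(t,P_0)$, conditions (i) and (ii) hold for generic $z$ by Lemma \ref{generic}; for (ii) take $P=Q=P_1$. Condition (iii) holds for generic $z$ by Lemma \ref{base}. Thus $\mathcal X^\circ$ is open and dense.

\begin{lemma}\label{fibres}
The map $\Phi:\mathcal X^\circ\to\mathbb C^{M+N}$ that takes a triple to the initial data of (\ref{solution}) has finite fibres.
\end{lemma}

\pf Let $\mathcal M(\lambda)$ be the ordered product of the matrices (\ref{L}) along $\mathcal S$. It depends only on $\mathbf u$. At $\lambda=\alpha$ the factors of the vertical edges are invertible, by (i) and Lemma \ref{lax}. Those of the horizontal edges are
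$$
L_\alpha(u,\tilde u;\alpha)=s(\alpha)\binom u1(1,\,-\tilde u).
$$
By (ii), $\mathcal M(\alpha)$ has rank one. In particular $\mathcal M$ is not scalar, and the equation
\begin{equation}\label{fixed}
\mathcal M^{21}y^2+(\mathcal M^{22}-\mathcal M^{11})y-\mathcal M^{12}=0
\end{equation}
for its fixed points is non-trivial for generic $\lambda$.

On $\mathcal S$, each $\psi_{mn}$ takes the finite value $u_{mn}$ at $P_0$ or $\sigma P_0$, so it is a well-defined meromorphic function on $\widehat{\mathcal R}$. Write $\psi=\psi_{00}$. By Proposition \ref{main} and periodicity, $\psi(P)$ and $\psi(\sigma P)$ solve Eq. (\ref{fixed}) at $\lambda=\lambda(P)$. They are generically distinct, since $\psi(P_1)=u_{10}$ and $\psi(\sigma P_1)=u_{-1,0}$. Hence $\mathbf u$ determines this unordered pair as a function of $\lambda$.

The function $\psi-\psi\circ\sigma$ is non-zero and odd under $\sigma$. Its square is therefore meromorphic in $\lambda$, with odd order exactly at the branch points. So $\mathbf u$ determines the branch points, and by Lemma \ref{curves}(c) it determines $t$ up to sign. For each $t$ there are at most two choices of $P_0$ and, since $\widehat{\mathcal R}$ is connected, at most two choices of $\psi$.

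It remains to recover $z$ from $\psi$. Put $e=[w+\lambda_*/2,\,z+U_0]$. By (iii) and Eq. (\ref{splitting}), the zeros of $P\mapsto\theta(e+\mathcal A(P))$ are, with multiplicities, the solutions of
$$
\psi(P)=s\big(2w-\tfrac12+\lambda(P)\big).
$$
For generic $w$ this does not hold identically. By Riemann's theorem, the Abel image of the zero divisor then equals $-e$ plus a constant. This determines $e$ in $J$, and hence $z$ in $\mathcal P$. \epf

\begin{proposition}\label{complete}
Let $M,N\geq1$ and $M+N\geq4$. For all initial data outside a countable union of proper algebraic subvarieties of $\mathbb C^{M+N}$, the problem (\ref{Q4}), (\ref{periodic}) has exactly one solution. It is given by Eq. (\ref{solution}) on a curve (\ref{spectral}), with $g=\lceil(M+N)/2\rceil$.
\end{proposition}

\pf The algebraic map $\Phi$ has finite fibres, and its source and target have equal dimension. Its image therefore contains a non-empty Zariski open set. By Proposition \ref{main} and Lemma \ref{intrinsic}, the triples for which some value in $\mathbb Z^2$ is not finite, or some edge is not regular, lie in countably many subvarieties of smaller dimension. Remove the closures of their images. For the remaining data, Eq. (\ref{solution}) gives a finite periodic solution with regular edges.

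Every site is reached from the periodic continuation of $\mathcal S$ by completing finitely many squares, each from three known vertices. By Lemma \ref{lax} and regularity, each step has a unique result. \epf

The data $\mathbf u$ are also free initial data for the rectangle $[0,M]\times[0,N-1]$. Thus the generic solution of Eq. (\ref{Q4}) on any finite rectangle is the restriction of a finite genus solution. We make no claim about the exceptional data, for which singular spectral curves would have to be considered.

\section{Solutions of the Q3, Q2 and Q1 equations}

In the notation (\ref{sym}), (\ref{subst}), the other equations of the Q family are
\begin{equation}\label{Q123}
\begin{split}
\mathrm{Q3}:\quad&\Sigma(\sinh a_1,\sinh a_2,\sinh a_3)=\delta^2\sinh a_1\sinh a_2\sinh a_3,\\
\mathrm{Q2}:\quad&\Sigma(a_1,a_2,a_3)=-a_1a_2a_3(u_0+u_1+u_2+u_3+a_1a_2+a_2a_3+a_3a_1),\\
\mathrm{Q1}:\quad&\Sigma(a_1,a_2,a_3)=-\delta^2a_1a_2a_3.
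\end{split}
\end{equation}
We treat them directly, without taking limits of Eq. (\ref{solution}). The four-term structure used for Q3 goes back to its soliton solutions \cite{AHN3}. Formulas bilinear in eigenfunctions, with $\delta^2$ proportional to a determinant, are also known; see \cite{LSZZ} and its references. We realize this structure in arbitrary genus by a matrix of Szeg\H{o} kernels, of the kind used in \cite{Korotkin}.

In this section $\mathcal R$ is a hyperelliptic curve with a function $\zeta$ of degree two and involution $\sigma$. Its theta function, Abel map and prime form \cite{Fay} are $\theta$, $\mathcal A$ and $\mathcal E$. All points carry fixed paths. Take $P_0,P_1,P_2$ with distinct finite values $\zeta_j=\zeta(P_j)$, and put
$$
D_{mn}=mP_1+nP_2-\Big\lfloor\frac{m+n}2\Big\rfloor P_0-\Big\lceil\frac{m+n}2\Big\rceil\sigma P_0,\qquad
\phi_j(\zeta)=\frac{\zeta-\zeta_j}{\zeta-\zeta_0}.
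$$
Choose $e$ so that $\theta(e_{mn})\neq0$ for all $m,n$, where $e_{mn}=e+\mathcal A(D_{mn})$.

Let $x,x'\in\mathbb C$ differ from the $\zeta_j$ and from the branch values. Let $X_\pm,X'_\pm$ be the points over them. Near these points use $\zeta$ as local coordinate, with $\mathcal E(P,Q)\sim\zeta(P)-\zeta(Q)$. Define $\alpha,\beta$ by
\begin{equation}\label{par}
\exp2\alpha=\phi_1(x')/\phi_1(x),\qquad\exp2\beta=\phi_2(x')/\phi_2(x).
\end{equation}
Extending $\mathcal E$ multiplicatively to divisors, define a $2\times2$ matrix by
\begin{equation}\label{szego}
\mathcal G^{jk}_{mn}=\frac{x'-x}{\exp(m\alpha+n\beta)}\cdot
\frac{\theta\big(e_{mn}+\mathcal A(X'_j)-\mathcal A(X_k)\big)}{\theta(e_{mn})\,\mathcal E(X'_j,X_k)}\cdot
\frac{\mathcal E(X'_j,D_{mn})}{\mathcal E(X_k,D_{mn})},\qquad j,k=\pm.
\end{equation}

\begin{lemma}\label{step}
Fix $(m,n)$. There are an invertible matrix $\Psi(\zeta)$ and constant traceless involutions $J_1,J_2,J_3$ such that, at the four vertices numbered as in Eq. (\ref{subst}),
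\begin{equation}\label{transfer}
\mathcal G_{(j)}=\exp(-m\alpha-n\beta)\,\Psi(x')\exp(a_jJ_j)\,\Psi(x)^{-1},\qquad j=0,1,2,3,
\end{equation}
where $a_0J_0=0$. For any traceless $Y$, the numbers $y_j=\frac12\tr(YJ_j)$ satisfy
\begin{equation}\label{quadric}
y_1y_2+y_2y_3+y_3y_1=\det Y.
\end{equation}
\end{lemma}

\pf Let $\mathcal L$ be the line bundle of which $\theta(e+\mathcal A(P)-\mathcal A(Q))/\mathcal E(P,Q)$ is a meromorphic section in $P$. It does not depend on $Q$, and its degree is one less than the genus. Since $\theta(e_{mn})\neq0$, the bundle $\mathcal L(-D_{mn})$ has $h^0=h^1=0$. Hence the space $H_{mn}$ of sections of $\mathcal L(-D_{mn}+\zeta^*\infty)$ has dimension two, and evaluation at $X_\pm$, or at $X'_\pm$, is an isomorphism onto $\mathbb C^2$.

Omit the exponential in Eq. (\ref{szego}) and let $X'_j$ be a variable point. The two columns are then elements of $H_{mn}$ whose values at $X_\pm$ form the identity matrix. So $\exp(m\alpha+n\beta)\mathcal G_{mn}=\Psi(x')\Psi(x)^{-1}$, where $\Psi$ is the evaluation matrix of any basis of $H_{mn}$.

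Let $m+n$ be even; in the odd case replace $P_0$ by $\sigma P_0$. Choose non-zero $h_j\in H_{mn}$ vanishing at $P_j$, as sections of the bundle defining $H_{mn}$. They are pairwise independent. Indeed, if one section $h$ vanished at two of these points, $h/(\zeta-\zeta_0)$ would be a holomorphic section of $\mathcal L(-D)$ at one of the other three vertices. Comparing divisors, we find the bases
$$
(\phi_1h_0,\,h_1),\qquad(\phi_2h_0,\,h_2),\qquad(\phi_2h_1,\,\phi_1h_2)
$$
of $H_{m+1,n}$, $H_{m,n+1}$ and $H_{m+1,n+1}$. Scale the sections so that $h_2=h_0+h_1$, and use $(h_0,h_1)$ to define $\Psi$. By Eq. (\ref{par}), these bases give Eq. (\ref{transfer}) with
$$
J_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J_2=\begin{pmatrix}-1&2\\0&1\end{pmatrix},\quad
J_3=\begin{pmatrix}-1&0\\-2&1\end{pmatrix}.
$$
Then $(y_1,y_2,y_3)=(Y^{11},\,Y^{21}-Y^{11},\,-Y^{12}-Y^{11})$, and Eq. (\ref{quadric}) follows. \epf

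For Q2 and Q1, let $X'_\pm\to X_\pm$, using the branches of $\alpha,\beta$ that vanish in the limit. The derivatives with respect to $x'$ at $x'=x$ are
\begin{equation}\label{Z}
Z_{mn}=\partial_{x'}\mathcal G_{mn}\big|_{x'=x},\qquad
\dot\alpha=\frac{\phi_1'(x)}{2\phi_1(x)},\qquad\dot\beta=\frac{\phi_2'(x)}{2\phi_2(x)}.
\end{equation}

\begin{proposition}\label{degenerate}
Let $C$ be a constant $2\times2$ matrix. The equations (\ref{Q123}) have the following finite genus solutions.

\noindent(a) $u_{mn}=\frac12\tr(C\mathcal G_{mn})$ solves Q3 with parameters $\alpha,\beta$ and $\delta^2=\det(C\mathcal G_{00})$.

\noindent(b) If $\tr(Z_{00}+C)=0$, then $u_{mn}=-\det(Z_{mn}+C)$ solves Q2 with parameters $\dot\alpha,\dot\beta$.

\noindent(c) If $\tr C=0$, then $u_{mn}=\frac12\tr(CZ_{mn})$ solves Q1 with parameters $\dot\alpha,\dot\beta$ and $\delta^2=-\det C$.
\end{proposition}

\pf All sums below are cyclic in $1,2,3$.

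(a) By Eq. (\ref{transfer}), $\det\mathcal G_{mn}$ is constant. Write
$$
\exp(-m\alpha-n\beta)\Psi(x)^{-1}C\Psi(x')=u_0I+Y,\qquad\tr Y=0,
$$
so that $u_0^2+\det Y=\delta^2$. Here put $c_j=\cosh a_j$ and $s_j=\sinh a_j$. Then $u_j=c_ju_0+s_jy_j$. In $\Sigma(s_1,s_2,s_3)$ the coefficient of $u_0y_1$ is $s_1(s_1+s_2c_3+s_3c_2)=0$, and likewise for $u_0y_2$ and $u_0y_3$. The coefficient of $u_0^2$ is $\sum s_1c_1+\sum s_1c_2c_3=2s_1s_2s_3-s_1s_2s_3$. Thus $\Sigma=s_1s_2s_3(u_0^2+\sum y_2y_3)$, and Eq. (\ref{quadric}) gives Q3.

For (b) and (c), form the $a_j$ from $\dot\alpha,\dot\beta$ and write $\Psi=\Psi(x)$. Differentiating Eq. (\ref{transfer}) gives $Z_{(j)}=Z_{(0)}+a_j\Psi J_j\Psi^{-1}$, so $\tr Z_{mn}$ is constant. Since $\sum a_1=0$, we also have
$$
\Sigma(a_1,a_2,a_3)=\sum a_1(u_2-u_0)(u_3-u_0).
$$
In case (c) take $Y=\Psi^{-1}C\Psi$. Then $u_j-u_0=a_jy_j$, and Eq. (\ref{quadric}) is Q1. In case (b) take $Y=\Psi^{-1}(Z_{(0)}+C)\Psi$. Then $u_j=u_0+2a_jy_j+a_j^2$, and Eq. (\ref{quadric}) becomes
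$$
\sum a_1(u_2-u_0-a_2^2)(u_3-u_0-a_3^2)=-4a_1a_2a_3u_0.
$$
Expanding this gives Q2. \epf

Finally, in case (c) let the only non-zero entry of $C$ be $C^{-+}$. Then $\delta=0$, and the lSKdV equation is solved by
\begin{equation}
u_{mn}=\mathrm{const}\cdot\frac{\theta\big(e_{mn}+\mathcal A(X_+)-\mathcal A(X_-)\big)}{\theta(e_{mn})}\cdot
\frac{\mathcal E(X_+,D_{mn})}{\mathcal E(X_-,D_{mn})}.
\end{equation}
The theta quotient in \cite[Proposition 4.2]{XCZ} is the case in which $P_0$ is a ramification point, written in a coordinate that places $P_0$ over $0$ and $X_\pm$ over $\infty$.

\end{document}
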